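\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\PP}{{\cal P}}
\newcommand{\hm}{h_{\rm max}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Correlated Higgs Peaks:\\[3mm]
a Note on the Survival of the Vacuum during Inflation}\\[12mm]
{\large\bf Abstract}
\end{center}
\begin{quote}
Bounds on the Hubble rate from the instability of the Higgs potential are based on the mean number of Hubble patches that cross the barrier. The patches are correlated, and a large mean does not imply that any of them crosses. We determine the crossing probability of the whole observable universe in stochastic inflation, keeping the four Higgs components, the potential and the spatial correlations of the noise. Up to explicit powers of the number of e-folds, it is given by a Fokker-Planck evolution capped at unity after each e-fold. We solve this evolution for a distant barrier and find that the usual criterion fails at leading order. For sixty e-folds we prove that the probability of reaching the top $\hm$ of the barrier is below $10^{-4}$ for $0.03\le H/\hm\le0.0625$ and above $0.99$ for $H/\hm\ge0.08$.
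\end{quote}

\section{Introduction}

For the measured Higgs and top masses, the quartic coupling of the Standard Model (SM) turns negative below the Planck scale, and only a barrier at $h=\hm$ protects the electroweak vacuum \cite{Degrassi,Buttazzo}. Tunnelling through it is negligible today. During inflation, however, a light Higgs performs a random walk which may take it over the top \cite{EGR}, and one region that falls to the true vacuum is enough to destroy our universe \cite{Higgstory,East} (see Ref.~\cite{review} for a review).

The usual analysis starts from the Fokker-Planck equation for the field in one Hubble patch, with the potential
\be
V(h)=-b\,\frac{h^4}{4}\ln\left(\frac{h^2}{\hm^2\sqrt e}\right),\qquad b\simeq10^{-3}.
\label{V}
\ee
One computes the probability $p(N)$ that the patch has reached a critical value within $N$ e-folds, and requires
\be
e^{3N}p(N)<1 .
\label{usual}
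\ee
Neglecting the potential gives $H/\hm<\sqrt{2/3}\,\pi/N\approx0.04$ for $N=60$ \cite{Higgstory}. A numerical solution which retains the potential in the far tail gives $H/\hm\lesssim0.07$ \cite{East}, and the four components of the doublet shift the bound at the percent level \cite{Adshead}. Recently, Franciolini, Kehagias and Riotto \cite{FKR} stressed that the relevant variable is the largest Higgs value in the universe. Treating the patches as independent Gaussian variables, they obtained $H/\hm<\pi/(\sqrt3N)\approx0.03$.

None of these calculations includes the correlations between patches. The left-hand side of Eq.~(\ref{usual}) is a mean number of patches, and it can be large because, in very rare universes, a single early fluctuation is inherited by many descendants. Eq.~(\ref{usual}) alone therefore cannot exclude any value of $H$. Inheritance has been simulated on trees of patches \cite{JH,Animali}. It is also well understood for reaction-diffusion fronts and branching Brownian motion, where a path is realised only if the expected population along it never drops below one \cite{Freidlin,ES,BBHHR}. The Higgs field, on the other hand, does not live on a tree. Its noise has oscillating correlations that decay only as the inverse distance.

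In this note we treat the continuous, correlated and self-interacting field directly. We first replace Eq.~(\ref{usual}) by a one-point criterion which is both necessary and sufficient, up to $O(\ln N)$ e-folds, see Eqs.~(\ref{upper})--(\ref{lowerdelta}). We then compute the resulting threshold, Eq.~(\ref{N0}), and exhibit a regime in which $e^{3N}p$ is exponentially large while the probability of a crossing is exponentially small. Finally we derive the two-sided bound (\ref{sixty}) for $N=60$, which contains no asymptotic approximation. To our knowledge these results are new. The strategy of pairing a cut with a flow comes from percolation on trees \cite{Lyons}.

\section{Correlated Higgs peaks}
\label{sec:general}

Let $t$ count e-folds. The observable universe is the comoving cube $D=[0,1]^3$, in units of the initial coarse-graining length, so that it contains $e^{3t}$ patches at time $t$. The four real Higgs components, in units of $H/2\pi$, form a vector $X(t,x)$ which obeys \cite{SY,Adshead}
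\be
\dd X=-F(t,X)\,\dd t+\dd W(t,x),\qquad X(0,x)=0,
\label{langevin}
\ee
\be
\langle\dd W^a(t,x)\,\dd W^b(t,x')\rangle=\delta^{ab}K\big(e^t|x-x'|\big)\,\dd t,\qquad K(s)=\frac{\sin s}{s}.
\ee
All our statements refer to this system. We denote by $\PP_N(r)$ the probability that $|X(t,x)|\ge r$ for some $x\in D$ and some $t\le N$. It depends only on the force inside the ball $|X|\le r$, so we may continue $F$ outside as we wish.

In this section $F$ is any force with a continuous and bounded gradient. Fix a critical radius $r_c>0$. For the upper bound on $\PP_N$, and only there, we also assume that for some $\mu\ge0$
\be
z\cdot(\nabla F)z\ge-\frac{|z|^2}{2}\quad\hbox{for all }z,\qquad\quad \frac{X\cdot F}{|X|}\le\mu\quad\hbox{for }|X|\ge r_c .
\label{hyp}
\ee
The first condition says that no squared mass is below $-3H^2/2$. The second bounds the restoring force beyond $r_c$.

Let $T_k\varphi(X)$ be the mean of $\varphi(X(k+1))$ at one point, given $X(k)=X$. This is one e-fold of the backward Fokker-Planck equation. For integer $N\ge10$ we set $U_N=1$ for $|X|\ge r_c$ and $U_N=0$ otherwise, and define recursively
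\be
U_k(X)=\begin{cases}1,&|X|\ge r_c,\\ \min\big\{1,\;e^3\,T_kU_{k+1}(X)\big\},&|X|<r_c.\end{cases}
\label{rec}
\ee
Without the minimum, $U_k$ would count the expected number of descendants that cross. The cap expresses the fact that one ancestor can destroy the universe only once. With $U=U_0(0)$ and $\Lambda=3N+\ln(1/U)$, we will show that
\be
\PP_N\big(r_c+\tfrac32+\mu\big)\le650\,\Lambda^{3/2}\,U,\qquad\quad \PP_N(r_c)\ge\frac{U}{43\,\Lambda^4}.
\label{upper}
\ee
Moreover, if $U_\delta(X)\ge m>0$ for all $X$ at some integer time $\delta<N$, then
\be
\PP_N(r_c)\ge\left[1+16\Lambda_\delta\,e^{-\delta}+\frac{42\Lambda_\delta^4}{m}\,e^{-3\delta}\right]^{-1},\qquad\Lambda_\delta=3(N-\delta)+\ln\frac1m .
\label{lowerdelta}
\ee

\subsection{The upper bound}

The idea is that a peak occupies a finite fraction of a patch, so that it cannot appear without making a volume average large.

\paragraph{The width of a peak.}
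Since $K(s)=1-s^2/6+\dots$, the $4\times3$ matrix $Y=e^{-t}\nabla_xX$ obeys
\be
\dd Y=-(1+\nabla F)\,Y\dd t+\dd\beta/\sqrt3 ,
\ee
where $\beta$ consists of twelve independent Brownian motions. It\^o's formula and Eq.~(\ref{hyp}) give
\be
\frac{\dd}{\dd t}\langle|Y|^{2n}\rangle\le-n\langle|Y|^{2n}\rangle+\frac23n(n+5)\langle|Y|^{2n-2}\rangle .
\ee
As $Y(0)=0$, we get $\langle|Y|^{2n}\rangle\le(2/3)^n(n+5)!/5!$ and hence $\langle e^{|Y|^2}\rangle\le3^6$. We sum over integer times and use Markov's inequality. Outside an event of probability at most $U$,
\be
e^{3k}\int_D\dd^3x\;e^{|Y(k,x)|^2}\le768\,e^{\Lambda}\qquad\hbox{for all }k=0,\dots,N.
\label{good}
\ee

Assume Eq.~(\ref{good}) and take any $x_0\in D$. In the coordinates $z=e^k(x-x_0)$, the cube contains an octant $O$ of the ball of radius $\ell=(3\Lambda/2)^{-1/2}$ around $x_0$. Its comoving volume is at least $0.285\,\Lambda^{-3/2}e^{-3k}$. Integrating the gradient along rays, we find that the average of $|X(k,x)-X(k,x_0)|$ over $O$ is at most $\ell\int_O|Y|\,\nu\,\dd^3z$, where $\nu=2/(\pi\ell|z|^2)$ is a probability density on $O$. By Jensen's inequality,
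\be
\int_O|Y|^2\nu\le\ln\int_Oe^{|Y|^2}+\int_O\nu\ln\nu\le\Lambda+\ln768+\ln\frac{2}{\pi\ell^3}+2\le\frac{3\Lambda}{2},
\ee
where the last step holds for $\Lambda\ge30$. Therefore
\be
\hbox{the average of }|X(k,x)-X(k,x_0)|\hbox{ over }O\hbox{ is at most }1.
\label{width}
\ee

\paragraph{Nearby field values.}
For any $0\le\varphi\le1$,
\be
\sqrt{-2\ln T_k\varphi(X)}\le\sqrt{-2\ln T_k\varphi(X_0)}+\gamma,\qquad\gamma=1.3\,|X-X_0| .
\label{harnack}
\ee
This is a form of Wang's Harnack inequality, and we recall its proof by coupling \cite{Wang}. Run two solutions from $X$ and $X_0$ with the same noise, and push the second towards the first with a force of modulus $\gamma$ until they meet. By Eq.~(\ref{hyp}) their distance $\Delta$ obeys $\dot\Delta\le\Delta/2-\gamma$. They meet within one e-fold because $2.6\,(1-e^{-1/2})>1$. Girsanov's theorem and H\"older's inequality then give $T_k\varphi(X_0)\le[T_k\varphi(X)]^{1/n}e^{\gamma^2/2(n-1)}$ for every real $n>1$. Optimising over $n$ yields Eq.~(\ref{harnack}).

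\paragraph{Counting the peaks.}
Let $\kappa$ be the first integer $k\le N$ at which some $x_0\in D$ satisfies either
\[
{\rm (i)}\ \ k<N\ \hbox{ and }\ e^3T_kU_{k+1}(X(k,x_0))\ge1,\qquad\hbox{or}\qquad{\rm (ii)}\ \ |X(k,x_0)|\ge r_c+1.1,
\]
with $\kappa=\infty$ if there is none. Before $\kappa$ the cap is inactive, so $U_k\ge e^3T_kU_{k+1}$ at every point. It follows that
\be
{\cal Z}_k=e^{3k}\int_D\dd^3x\;U_k\big(X(k,x)\big),
\ee
stopped at $\min(\kappa,N)$, is a supermartingale with ${\cal Z}_0=U$.

In case (i), Eq.~(\ref{harnack}) gives $U_k(X)\ge\exp(-\sqrt6\,\gamma-\gamma^2/2)$. This function of $\gamma\ge0$ is convex and decreasing, so by Eq.~(\ref{width}) the average of $U_k$ over $O$ exceeds $0.01778$. In case (ii), Eq.~(\ref{width}) shows that $U_k=1$ on a fraction at least $1/11$ of $O$. In both cases ${\cal Z}_\kappa\ge\Lambda^{-3/2}/198$ whenever Eq.~(\ref{good}) holds. Thus
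\be
{\rm Prob}(\kappa\le N)\le U+198\,\Lambda^{3/2}U\le199\,\Lambda^{3/2}U .
\ee

It remains to include crossings between integer times. Consider the first time at which some point reaches $r_c+3/2+\mu$. As long as that point stays beyond $r_c$, its radius moves at least as a Brownian motion with drift $-\mu$. A Brownian motion stays above $-0.4$ for one e-fold with probability larger than $0.31$, and in that case (ii) holds at the next integer time. Since $199/0.31<650$, the first inequality in Eq.~(\ref{upper}) follows.

\subsection{The lower bound}

We now use the cap to thin out those histories which have too many dangerous descendants. For $|X|<r_c$ let $\theta_k=U_k/(e^3T_kU_{k+1})\le1$. Fix $x$, write $X_k=X(k,x)$, and set $n=N-\delta$. For $0\le k\le n$ define
\be
M_k(x)=e^{3k}\,\frac{U_{\delta+k}(X_{\delta+k})}{U_\delta(X_\delta)}\prod_{i=\delta}^{\delta+k-1}\theta_i(X_i)
\ee
up to the first $k$ with $|X_{\delta+k}|\ge r_c$, and keep it constant afterwards. By construction $M_k$ is a martingale with
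\be
M_0=1,\qquad0\le M_k\le\frac{e^{3k}}{m}\le e^{\Lambda_\delta},
\ee
and $M_n(x)>0$ only if the point $x$ has reached $r_c$. The Cauchy-Schwarz inequality, applied to $\int_DM_n$, gives
\be
\frac1{\PP_N(r_c)}\le\int_D\dd^3x\int_D\dd^3x'\,\langle M_n(x)M_n(x')\rangle .
\label{CS}
\ee

The long-range correlations are controlled by Nelson's hypercontractivity theorem \cite{Nelson}, in the following form. Let two jointly Gaussian Brownian motions have a deterministic instantaneous correlation, of modulus at most $c\le1$. Then any non-negative functionals $G$ of the first and $G'$ of the second satisfy
\be
\langle GG'\rangle\le\langle G^{1+c}\rangle^{1/(1+c)}\langle G'^{\,1+c}\rangle^{1/(1+c)} .
\ee
Put $d=e^\delta|x-x'|$. After the time $\delta+k$, the noises at $x$ and $x'$ have correlation at most $c=e^{-k}/d$. Suppose that $c\le1$ and condition on the history up to that time. The conditional mean of $M_n^{1+c}$ is at most $e^{c\Lambda_\delta}M_k$, and therefore
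\be
\langle M_n(x)M_n(x')\rangle\le e^{2c\Lambda_\delta}\Big\langle\big[M_k(x)M_k(x')\big]^{1/(1+c)}\Big\rangle\le e^{2c\Lambda_\delta}\,\frac{e^{3k}}{m}.
\label{pair}
\ee
In the last step we bounded one factor by its maximum and the other by Jensen's inequality. For $k=0$ the factor $1/m$ is absent.

For $d\ge\Lambda_\delta$ we take $k=0$ and obtain $e^{2\Lambda_\delta/d}\le1+6.4\,\Lambda_\delta/d$. For $d<\Lambda_\delta$ we take the smallest $k\ge0$ with $s=e^kd/\Lambda_\delta\ge0.4$. Then $c<1$, $s<1.09$ and $s^3e^{2/s}<10$. Combining Eq.~(\ref{pair}) with the trivial bound $e^{3n}/m$, which also covers the case $k>n$, we find
\be
\langle M_n(x)M_n(x')\rangle\le\frac1m\min\left\{\frac{10\Lambda_\delta^3}{d^3},\,e^{3n}\right\}.
\ee
The integral of this expression over $x'$, restricted to $d<\Lambda_\delta$, is at most $40\pi n\Lambda_\delta^3e^{-3\delta}/m\le42\Lambda_\delta^4e^{-3\delta}/m$. The integral of $1/|x-x'|$ over a region of unit volume is largest for a ball centred at $x$, where it is below $2.42$. Inserting both estimates in Eq.~(\ref{CS}) proves Eq.~(\ref{lowerdelta}). For $\delta=0$ only the initial value $X=0$ occurs, so we may take $m=U$. This proves the second inequality in Eq.~(\ref{upper}).

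\subsection{The survival criterion}

Suppose that $F$ is radial and independent of time, and display the dependence of $U$ on $N$. The radius $|X|$ is then a one-dimensional diffusion, so every $U_k$ is non-decreasing in $|X|$. In particular $U(N+1)\ge\min\{1,e^3U(N)\}$. Let $N_*$ be the first $N$ with $U(N)=1$. Then $U(N_*-1-\delta)<e^{-3\delta}$, while Eq.~(\ref{lowerdelta}) applies with $m=1$ at $N=N_*+\delta$. Hence, at any fixed confidence level,
\be
\begin{array}{ll}
\hbox{no point reaches }r_c+\frac32+\mu&\hbox{if }\ N<N_*-\frac12\ln N_*-O(1),\\[2mm]
\hbox{some point reaches }r_c&\hbox{if }\ N>N_*+\frac43\ln N_*+O(1).
\end{array}
\ee
The condition $N<N_*$ is the replacement for Eq.~(\ref{usual}). It involves only the radial Fokker-Planck equation.

\section{The Higgs barrier}

For the potential (\ref{V}) the force is $F=f(y)X/|X|$, with $y=h/\hm=|X|/L$ and
\be
f(y)=-g\,y^3\ln y^2,\qquad L=\frac{2\pi\hm}{H},\qquad g=\frac{bL^3}{12\pi^2}.
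\ee
The function $f$ rises to $2g/3e$ at $y_p=e^{-1/3}$ and decreases afterwards, vanishing at $y=1$. Unless stated otherwise we continue it linearly beyond the range of interest. Near the threshold $g$ is between $4$ and $9$, so the force is comparable to the speed at which the highest peaks grow and cannot be neglected.

\subsection{Two estimates}

To bound $U$ from above, note that $e^{3k}U_k(X_k)$ is a submartingale as long as $|X_k|<r_c$. Let $\sigma$ be any stopping time of the one-point process which is not later than its first arrival at $r_c$. Stopping at the first integer time at or after $\sigma$ gives
\be
U\le\big\langle e^{3\lceil\sigma\rceil};\ \sigma\le N\big\rangle .
\label{cut}
\ee
In particular $U\le e^{3N}p(N)$, where $p$ refers to the radius $r_c$.

To bound $U$ from below, suppose that a functional $G\ge0$ vanishes unless $|X_N|\ge r_c$, and that its conditional mean at each time $k$ is at most $e^{3k}$. Backward induction in Eq.~(\ref{rec}) shows that this conditional mean is at most $e^{3k}U_k(X_k)$. Hence $U\ge\langle G\rangle$.

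We construct $G$ as follows. The radius obeys $\dd r=[3/(2r)-f(r/L)]\,\dd t+\dd\beta$. Whatever its initial value, it stays above the solution of $\dd q=-f(q/L)\,\dd t+\dd\beta$ with $q(0)=0$, where $f$ is extended as an odd function. Choose a path $\bar r(t)$ with a Lipschitz derivative, $\bar r(0)=0$ and $\bar r(N)\ge r_c$. Its action is
\be
{\cal A}(t)=\frac12\int_0^t\big[\dot{\bar r}+f(\bar r/L)\big]^2\dd t' .
\ee
Let $Z_t$ be the Girsanov density of the measure under which $\eta=q-\bar r$ is a Brownian motion. Applying It\^o's formula to $\int_0^qf(r/L)\,\dd r$ gives
\be
\ln Z_t={\cal A}(t)+\dot{\bar r}\,\eta+\int_{\bar r}^{q}f\!\left(\frac rL\right)\dd r+\frac12\int_0^t\left[f^2\!\left(\frac qL\right)-f^2\!\left(\frac{\bar r}L\right)-\frac1Lf'\!\left(\frac qL\right)-2\ddot{\bar r}\,\eta\right]\dd t' .
\label{Z}
\ee
Suppose that $\ln Z_t\le3t+\Gamma$ for as long as $|\eta|$ stays below $a$. Take $G=e^{-\Gamma}Z_N$ on the event that $|\eta|<a$ up to time $N$ and $\eta_N\ge0$, and $G=0$ otherwise. Under the new measure this event has probability at least $\frac12e^{-\pi^2N/8a^2}$, by symmetry and because $e^{\pi^2t/8a^2}\cos(\pi\eta/2a)$ is a martingale. We conclude that
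\be
U_0(X)\ge\frac12\exp\left(-\Gamma-\frac{\pi^2N}{8a^2}\right)\qquad\hbox{for all }X .
\label{tube}
\ee

\subsection{The threshold for a distant barrier}

Let the critical field be $\rho\hm$ with $\rho\ge1$. We take $L\to\infty$ with $g\ge0$, $\rho$ and a parameter $j\ge0$ fixed, and denote by $C$ constants which depend only on these. For $E>0$ define
\be
u_E(y)=f+\sqrt{f^2+2E},\qquad u(y)=\begin{cases}u_E(y),&y\le y_p,\\ \max\{u_E(y),\sqrt6\},&y>y_p,\end{cases}
\ee
so that $u_E^2/2-fu_E=E$. We fix $E$ and $N_0$ by
\be
\int_0^\rho\frac{u^2/2-3}{u-f}\,\dd y=j,\qquad\quad N_0=L\int_0^\rho\frac{\dd y}{u-f}.
\label{N0}
\ee
The first integral increases strictly and continuously from $-\infty$ to $+\infty$ with $E$, because the $E$-derivative of $(u_E^2/2-3)/(u_E-f)$ is $(E+3)/(u_E-f)^3$. So $E$ is unique. Moreover $u_E(y_p)\ge\sqrt6$, since otherwise the integral would be negative. Thus $u$ is continuous, equal to $u_E$ up to some point $y_*\le\rho$ and to $\sqrt6$ beyond it.

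We will show that $N_0$ is the time at which the crossing probability reaches $e^{-jL}$, in the sense that
\be
\begin{array}{ll}
\PP_N(\rho L)\le L^C\,e^{-jL-3(N_0-N)}\quad&\hbox{for }10\le N\le N_0,\\[2mm]
\PP_N(\rho L)\ge e^{-jL-CL^{1/3}}&\hbox{for }N\ge N_0,\\[2mm]
\PP_N(\rho L)\to1&\hbox{for }j=0\hbox{ and }N\ge N_0+CL^{1/3}.
\end{array}
\label{asym}
\ee
Both directions use the path $\dot{\bar r}=u-f$, which reaches $Ly_*$ at a time $t_*$ and $\rho L$ at $N_0$. Along it, ${\cal A}(t)-3t$ has derivative $u^2/2-3$. This can only change sign from negative to positive, and it vanishes after $t_*$. Therefore ${\cal A}(t)\le jL+3t$, with equality for $t\ge t_*$.

For the lower bounds take $r_c=\rho L$, prolong the path at constant speed to the time $\lceil N_0\rceil$, and choose $a=L^{1/3}$. Since $\ddot{\bar r}=O(1/L)$, Eq.~(\ref{Z}) allows $\Gamma=jL+Ca$, and Eq.~(\ref{tube}) gives $U_0(X)\ge e^{-jL-CL^{1/3}}$. The second line of Eq.~(\ref{asym}) follows from Eq.~(\ref{upper}). The third follows from Eq.~(\ref{lowerdelta}), with $\delta$ a large multiple of $L^{1/3}$.

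For the upper bound take $r_c=\rho L-2$ and $\mu=1/2$, for which Eq.~(\ref{hyp}) holds at large $L$. Let ${\cal E}(t)$ be the value of $u^2/2-fu$ along the path. It equals $E$ before $t_*$ and $3-\sqrt6f$ afterwards, so it never decreases. Set $B(t)=\bar r(\max\{t,t_*\})$, and for $r\le B(t)$ define
\be
S(t,r)=jL+3t+(E+3)\max\{t_*-t,0\}-\int_r^{B(t)}\chi(r')\,u_{{\cal E}(t)}\!\left(\frac{r'}L\right)\dd r' .
\ee
Here $\chi(r)=r/(r+r_0)$, and the constant $r_0$ is $2/E$ times the largest value of $u_{\cal E}$.

Before $t_*$ we have $\partial_tS=-E$. After $t_*$ the variation of ${\cal E}$ only lowers $S$, so $\partial_tS\le3-\sqrt6(\sqrt6-f)+C/L=-{\cal E}+C/L$. Since $\partial_rS=\chi u_{\cal E}$, we also have
\be
\frac{(\partial_rS)^2}2-f\,\partial_rS\le{\cal E}-\frac{E\,r_0}{r+r_0},\qquad
\frac{\partial_r^2S}2+\frac{3\,\partial_rS}{2r}\le\frac{2u_{\cal E}}{r+r_0}+\frac CL .
\ee
The sum of the three estimates is at most $C/L$. With $\delta=N_0-N$, it follows that $\exp[S(t+\delta,r(t))-Ct/L]$ is a supermartingale up to the first time $\sigma$ at which $r(t)\ge B(t+\delta)-2$. At that time $S\ge jL+3(\sigma+\delta)-C$.

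For the initial value, observe that
\be
\int_0^{Ly_*}u_E\,\dd r=\int_0^{t_*}\left(\frac{u^2}{2}+E\right)\dd t=jL+(E+3)\,t_* .
\ee
This gives $S(\delta,0)\le S(0,0)=\int_0^{Ly_*}(1-\chi)u_E\,\dd r\le C\ln L$. Optional stopping and Eq.~(\ref{cut}) now yield $U\le L^Ce^{-jL-3\delta}$. As $\Lambda^{3/2}U$ increases with $U$, Eq.~(\ref{upper}) gives the first line of Eq.~(\ref{asym}).

\subsection{Comparison with the earlier bounds}

Consider first $g=0$ and $\rho=1$, where $N_0=L/\sqrt{2E}$ and $jL=(E-3)N_0$. For $j=0$ we find $H/\hm=\sqrt{2/3}\,\pi/N$, the bound of Ref.~\cite{Higgstory}. The bound of Ref.~\cite{FKR} corresponds to $E=6$, that is, to a crossing probability $e^{-3N}$ for the whole universe. The factor $\sqrt2$ between the two is thus a change of confidence level.

Now let $g>0$ and $j=0$. Then $E<3$, because otherwise the first integral in Eq.~(\ref{N0}) would be positive. Consequently $y_*<1$. The outcome is decided at $y_*\hm$, before the top of the barrier. From there on, the production of new patches is enough to carry the largest peak over the top.

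The usual criterion misses this. Define $E_1$ and $N_1$ by Eq.~(\ref{N0}) with $j=0$ and with $u$ replaced by $u_{E_1}$ on the whole interval. The corresponding path has action $3N_1$, so the tube estimate based on Eq.~(\ref{Z}) gives $p(N)\ge e^{-3N_1-CL^{1/3}}$ for $N\ge N_1+1$. Next, integrate the identity
\be
\frac{u^2/2+E_1}{u-f}=u_{E_1}+\frac{(u-u_{E_1})^2}{2(u-f)}
\ee
once for the profile $u$ and once for $u_{E_1}$. The difference is
\be
N_0-N_1=\frac{L}{2(E_1+3)}\int_0^\rho\frac{(u-u_{E_1})^2}{u-f}\,\dd y>0 .
\label{gap}
\ee
The inequality is strict because $u$ is constant on $[y_*,\rho]$ and $u_{E_1}$ is not. For $N_1+1\le N\le N_0$ we therefore have both
\be
e^{3N}p(N)\ge e^{3(N-N_1)-CL^{1/3}}\qquad\hbox{and}\qquad\PP_N(\rho L)\le L^Ce^{-3(N_0-N)} .
\ee
Over a range of e-folds proportional to $L$, Eq.~(\ref{usual}) excludes universes which survive with probability exponentially close to one.

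For orientation only, Simpson's rule applied by hand at $g=6$ and $\rho=1.3$ gives $N_1\approx0.646\,L$ and $N_0\approx0.672\,L$. For $b=10^{-3}$ this is $H/\hm\approx0.07$, and the two times are about $58$ and $60$.

\section{Sixty e-folds and conclusions}

We finally set $N=60$ and $b=10^{-3}$, and use the estimates of Section~\ref{sec:general} with their explicit constants.

\paragraph{Survival.}
Take $H/\hm=1/16$, so that $L=32\pi$ and $g\simeq8.579$, and let $r_c=32\pi-2$. With $\epsilon=\sqrt{2E}=1.3$ and $\zeta=u_E-\epsilon$, consider
\be
\psi(r)=\psi_0(r)\exp\int_0^r\zeta\,\dd r',\qquad\psi_0(r)=\frac{2I_1(\epsilon r)}{\epsilon r}.
\ee
In four dimensions $\frac12\nabla^2\psi_0=E\psi_0$ and $0\le\psi_0'/\psi_0\le\epsilon$. For $y\le1$ we have $f\le\zeta\le2f$ and $\epsilon(\zeta-f)+\zeta^2/2-f\zeta=0$. Hence
\be
\frac{(\frac12\nabla^2-f\partial_r)\psi}{\psi}\le E+\frac{\partial_r\zeta}2+\frac{3\zeta}{2r}\le E+\frac{g}{L}\left(3e^{-5/3}+\frac3e\right)<E+0.144,
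\ee
where we used $f'\le3ge^{-5/3}$ and $f/y\le g/e$. Optional stopping gives $p\le e^{(E+0.144)N}/\psi(r_c)$.

The function $u_E$ is convex in $f$, and $\int_0^1f\,\dd y=g/8$. Therefore
\be
\int_0^Lu_E\,\dd r\ge L\left(\frac g8+\sqrt{\frac{g^2}{64}+\epsilon^2}\right)>277.2 .
\ee
Since $f\le2g(1-y)$, the interval $[r_c,L]$ contributes less than $4$ to the integral. Also $\psi_0(r_c)\ge\frac12(\epsilon r_c)^{-3/2}e^{\epsilon r_c}>e^{\epsilon r_c-8}$. Thus $\ln\psi(r_c)>265.2$, while $(3+E+0.144)N<239.4$. We obtain $U\le e^{3N}p<e^{-25}$, and so $650\,\Lambda^{3/2}U<3\times10^{-5}$.

The same estimate holds for larger $L$ at the same $r_c$, because the restoring force $f=(b/12\pi^2)\,r^3\ln(L^2/r^2)$ grows with $L$. We only need to check Eq.~(\ref{hyp}), and that $r_c+3/2+\mu$ lies in the region where $f$ is unmodified.

For $32\pi\le L\le54\pi$ we continue $f$ linearly beyond $y=1$. The gradient of $F$ is then bounded below by $-2g/L>-1/2$, and we may take $\mu=2g(L-r_c)/L$. The requirement $r_c+3/2+\mu\le L$ reads $(1-2g/L)(L-r_c)\ge3/2$. It holds at both ends of the range, and in between by concavity. For $54\pi\le L\le68\pi$ we keep $f$ constant beyond $y_p$. Then $\nabla F\ge0$, $\mu=2g/3e<20.3$, and $r_c+3/2+\mu<121<y_pL$.

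\paragraph{Crossing.}
Take $H/\hm=0.08$, so that $L=25\pi$ and $g\simeq4.091$, and let $r_c=L$. We choose $\delta=17$ and apply Eq.~(\ref{tube}) to the remaining $43$ e-folds, with the straight path $\bar r=st$, $s=L/43\simeq1.827$.

The average of $f$ over $[0,y]$ is at most $ge^{-1/4}/6<0.531$, and $f<1.004$. It follows that
\be
\frac{{\cal A}(t)}{t}\le\frac{s^2}2+0.531\,(s+0.502)<3 .
\ee
Choose $a=3$. On $-3\le r\le L+3$ we have $|f|<1.004$ and $-f'/L<0.125$, and the total variation of $f^2/2$ is below $1.1$. The terms following ${\cal A}$ in Eq.~(\ref{Z}) therefore add up to at most
\be
sa+1.004\,a+\frac{2a}{s}\times1.1+\frac{43}{2}\times0.125<15 .
\ee
Eq.~(\ref{tube}) with $\Gamma=15$ allows $m=e^{-22}$, so that $\Lambda_\delta=151$. The last two terms in the bracket of Eq.~(\ref{lowerdelta}) are then below $2\times10^{-4}$ and $6\times10^{-3}$. A smaller $L$ lowers both $r_c$ and the restoring force, so the same comparison process $q$ covers all larger values of $H$.

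\medskip
Altogether, the probability that the Higgs reaches $\hm$ somewhere in the observable universe during sixty e-folds satisfies
\be
\boxed{\ \PP_{60}<10^{-4}\ \ \hbox{for}\ \ 0.03\le\frac{H}{\hm}\le0.0625,\qquad\PP_{60}>0.99\ \ \hbox{for}\ \ \frac H{\hm}\ge0.08 .\ }
\label{sixty}
\ee
The Hubble rate may be twice as large as the bound of Ref.~\cite{FKR} without danger. The second statement is an actual exclusion, which a mean number of patches cannot provide.

The general criterion is not tied to the potential (\ref{V}). A curvature coupling which induces the squared mass $-12\xi H^2$ adds $-4\xi X$ to the force. A slowly varying Hubble rate makes both $F$ and $r_c$ depend on time. Eqs.~(\ref{upper}) and (\ref{lowerdelta}) hold in these cases with the same proof, provided that Eq.~(\ref{hyp}) is satisfied with $\dot r_c$ added to the left-hand side of its second condition.

We close with what has not been shown. Our results take the Langevin equation (\ref{langevin}) as given, and do not address gravitational backreaction, gauge boson masses or the evolution after inflation. The window left open by Eq.~(\ref{sixty}) contains the estimate $0.07$ of Ref.~\cite{East}, and our constants are too crude to resolve the shift (\ref{gap}) at $N=60$. The failure of Eq.~(\ref{usual}) is therefore proved only for large $L$. A numerical solution of the radial recursion (\ref{rec}) should narrow the window. We have not computed the $O(L^{1/3})$ term in Eq.~(\ref{asym}), which has the order known for branching Brownian motion with decreasing variance \cite{FZ,MZ}.

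\begin{thebibliography}{99}

\bibitem{Degrassi} G.~Degrassi et al., \emph{Higgs mass and vacuum stability in the Standard Model at NNLO}, JHEP 08 (2012) 098 [1205.6497].

\bibitem{Buttazzo} D.~Buttazzo et al., \emph{Investigating the near-criticality of the Higgs boson}, JHEP 12 (2013) 089 [1307.3536].

\bibitem{EGR} J.~R.~Espinosa, G.~F.~Giudice and A.~Riotto, \emph{Cosmological implications of the Higgs mass measurement}, JCAP 05 (2008) 002 [0710.2484].

\bibitem{Higgstory} J.~R.~Espinosa et al., \emph{The cosmological Higgstory of the vacuum instability}, JHEP 09 (2015) 174 [1505.04825].

\bibitem{East} W.~E.~East, J.~Kearney, B.~Shakya, H.~Yoo and K.~M.~Zurek, \emph{Spacetime dynamics of a Higgs vacuum instability during inflation}, arXiv:1607.00381.

\bibitem{review} T.~Markkanen, A.~Rajantie and S.~Stopyra, \emph{Cosmological aspects of Higgs vacuum metastability}, Front. Astron. Space Sci. 5 (2018) 40 [1809.06923].

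\bibitem{Adshead} P.~Adshead, L.~Pearce, J.~Shelton and Z.~J.~Weiner, \emph{Stochastic evolution of scalar fields with continuous symmetries during inflation}, arXiv:2002.07201.

\bibitem{FKR} G.~Franciolini, A.~Kehagias and A.~Riotto, \emph{Standard Model Higgs peaks: a note on the vacuum instability during inflation}, arXiv:2601.03231.

\bibitem{JH} M.~Jain and M.~P.~Hertzberg, \emph{Statistics of inflating regions in eternal inflation}, arXiv:1904.04262; \emph{Eternal inflation and reheating in the presence of the Standard Model Higgs field}, arXiv:1910.04664.

\bibitem{Animali} C.~Animali, P.~Auclair, B.~Blachier and V.~Vennin, \emph{Harvesting primordial black holes from stochastic trees with FOREST}, arXiv:2501.05371.

\bibitem{Freidlin} M.~Freidlin, \emph{Limit theorems for large deviations and reaction-diffusion equations}, Ann. Probab. 13 (1985) 639.

\bibitem{ES} L.~C.~Evans and P.~E.~Souganidis, \emph{A PDE approach to geometric optics for certain semilinear parabolic equations}, Indiana Univ. Math. J. 38 (1989) 141.

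\bibitem{BBHHR} J.~Berestycki, \'E.~Brunet, J.~W.~Harris, S.~C.~Harris and M.~I.~Roberts, \emph{Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential}, arXiv:1203.0513.

\bibitem{Lyons} R.~Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. 18 (1990) 931; \emph{Random walks, capacity and percolation on trees}, Ann. Probab. 20 (1992) 2043.

\bibitem{SY} A.~A.~Starobinsky and J.~Yokoyama, \emph{Equilibrium state of a self-interacting scalar field in the de Sitter background}, Phys. Rev. D 50 (1994) 6357.

\bibitem{Wang} F.-Y.~Wang, Probab. Theory Relat. Fields 109 (1997) 417; M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang, Bull. Sci. Math. 130 (2006) 223.

\bibitem{Nelson} E.~Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973) 211.

\bibitem{FZ} M.~Fang and O.~Zeitouni, \emph{Slowdown for time inhomogeneous branching Brownian motion}, arXiv:1205.1769.

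\bibitem{MZ} P.~Maillard and O.~Zeitouni, \emph{Slowdown in branching Brownian motion with inhomogeneous variance}, arXiv:1307.3583.

\end{thebibliography}

\end{document}
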